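\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\fg}{\mathfrak g}\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}
\newcommand{\ggl}{\mathfrak{gl}}\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\gso}{\mathfrak{so}}\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\gsu}{\mathfrak{su}}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dia}{\hfill$\diamondsuit$}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
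\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Parabolic Subalgebras of Finitary Lie Algebras\\ of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a classical finitary Lie algebra over a field $k$ of characteristic other than $2$ and $3$. For $k=\C$ or $\R$ and countable dimension, the parabolic subalgebras of $\fg$ were determined by Dan-Cohen, Penkov and Wolf. We classify them for every such $k$ and in every dimension. The answer involves two conditions on the blocks of a flag that are invisible in countable dimension. We prove that the countable--dimensional statement holds unchanged for all classical forms of $\ggl(I)$, $\gsl(I)$, $\gso(I)$ and $\gsp(I)$, whatever the cardinality of $I$. In general it fails already in dimension $\aleph_1$, over every infinite $k$. For $k=\R$ we also describe the parabolic subgroups.
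\end{abstract}

\section{Introduction and Basic Definitions}\label{sec1}

Let $k$ be a field of characteristic other than $2$ and $3$, with algebraic closure $K$ and separable closure $k_s\subset K$. Let $D$ be a finite--dimensional division algebra over $k$ whose center $Z$ is separable over $k$. A \emph{dual pair} $(V,W)$ consists of a right $D$--space $V$, a left $D$--space $W$, and a nondegenerate pairing $\langle\cdot,\cdot\rangle:W\times V\to D$. The dimensions are arbitrary, and dual bases need not exist. The associative algebra $A=V\otimes_DW$ acts on $V$ by $(v\otimes w)u=v\langle w,u\rangle$, and on $W$ from the right. Its trace $\tr:A\to Z$ sends $v\otimes w$ to the reduced trace of $\langle w,v\rangle$. The \emph{classical finitary Lie algebras} $\fg$ over $k$ are the following, with $V$ infinite dimensional.
\medskip

\noindent\underline{In the linear case}, $\fg$ is $\ggl(V,W)=A$ or $\gsl(V,W)=\ker\tr$.
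\medskip

\noindent\underline{In the hermitian case}, $D$ has a $k$--linear involution and $V$ has a nondegenerate $\epsilon$--hermitian form, $\epsilon=\pm1$. We take $W=V$, with scalars acting through the involution, so $A$ has the involution $(u\otimes v)^*=\epsilon\,v\otimes u$. Then $\fg$ is $\fu(V)=\{x\mid x^*=-x\}$ or $\gsu(V)=\fu(V)\cap\ker\tr$. When $D=Z$ and its involution is trivial, these are $\gso(V)$ for $\epsilon=1$ and $\gsp(V)$ for $\epsilon=-1$.
\medskip

Each of these is a direct limit of finite--dimensional classical Lie algebras. In characteristic zero, Baranov \cite{B} proved that the list contains every infinite--dimensional central simple Lie algebra of finite rank operators.

Extension of scalars is described by Morita equivalence. For each $k$--embedding $\sigma:Z\to K$ let $S_\sigma$ be the simple module of the matrix algebra $D\otimes_{Z,\sigma}K$. Then $V^\sigma=V\otimes_DS_\sigma$ and $W^\sigma=S_\sigma^*\otimes_DW$ form a dual pair over $K$, defined over $k_s$, and
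$$
\fg_K:=\fg\otimes_kK=\bigoplus\nolimits_\sigma\fg^\sigma .
$$
In the linear case $\fg^\sigma$ is $\ggl(V^\sigma,W^\sigma)$ or $\gsl(V^\sigma,W^\sigma)$. For an involution trivial on $Z$ it is $\gso(V^\sigma)$ or $\gsp(V^\sigma)$. For any other involution the embeddings come in pairs $\sigma,\bar\sigma$ with $V^{\bar\sigma}=W^\sigma$, and each pair contributes one summand $\fg^\sigma=\fg^{\bar\sigma}$, equal to $\ggl(V^\sigma,W^\sigma)$ or $\gsl(V^\sigma,W^\sigma)$.

A subalgebra of $\fg_K$ is \emph{locally triangulable} if the associative algebra it generates is commutative modulo a nil ideal. A \emph{Borel subalgebra} is a maximal locally triangulable subalgebra. In characteristic zero, by Lie's theorem, these are just the maximal locally solvable subalgebras. A subalgebra $\fp\subset\fg$ is \emph{parabolic} if $\fp_K$ contains a Borel subalgebra of $\fg_K$.

In countable dimension over $\C$, the Borel subalgebras were found by Dimitrov and Penkov \cite{DiP} and by Dan-Cohen \cite{D}, and the parabolic subalgebras by Dan-Cohen and Penkov \cite{DP}. Dan-Cohen, Penkov and Wolf \cite[Theorem 3.1]{DPW} extended the result to the real forms. In both settings the parabolic subalgebras are obtained by taking the stabilizer of an arbitrary taut couple, or self--taut generalized flag, and imposing arbitrary linear conditions on the traces of its infinite--dimensional blocks. These are the \emph{infinite trace conditions}. We know of no earlier classification in uncountable dimension.

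In Section \ref{sec2} we classify the parabolic subalgebras over $K$ in every dimension. As in \cite{DP}, the main outside ingredient is the theorem of Baranov and Strade on irreducible finitary Lie algebras. Two new conditions appear. The stabilizer of a flag is parabolic only if its blocks are \emph{accessible}, and trace conditions may be imposed only on the \emph{diffuse} blocks.

Section \ref{sec3} contains the main result, Theorem \ref{main}, which gives the classification over $k$. The field need not be perfect. For $k=\R$ we deduce a description of the parabolic subgroups, connected or not.

In Section \ref{sec4} we determine the accessible and diffuse blocks when the $\fg^\sigma$ are algebras of finitary $I\times I$ matrices, for any set $I$. The outcome is that the statement of \cite{DPW} holds for all these algebras.

In Section \ref{sec5} we show that neither condition can be dropped in general. Over every infinite $k$ we construct, without additional set--theoretic hypotheses, a counterexample to the countable--dimensional statement in dimension $\aleph_1$. We also show that deciding accessibility includes the separable quotient problem for Banach spaces.

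\section{Flags, and Parabolic Subalgebras over $K$}\label{sec2}

\subsection{Nests and Flags}

For now $k$ and $D$ are arbitrary. The closure of a $D$--subspace $U$ of $V$ or $W$ is $\overline U=U^{\perp\perp}$. Closures of stable subspaces are stable, and the sum of a closed subspace and a finite--dimensional one is closed. Since linearly independent elements of $W$ remain independent on a dense subspace,
\begin{equation}\label{dense}
xU=xV\quad\text{whenever $x\in A$ and $U$ is dense in $V$.}
\end{equation}

A \emph{nest} $\cM$ is a chain of closed subspaces of $V$ that contains $0$ and $V$ and is closed under intersections and closures of unions. An \emph{atom} $a$ of $\cM$ is a pair $M_a^-\subsetneq M_a^+$ of consecutive members. It gives a dual pair
$$
V_a=M_a^+/M_a^-,\qquad W_a=(M_a^-)^\perp/(M_a^+)^\perp ,
$$
and the closed subspaces of $V_a$ correspond to the closed subspaces between $M_a^-$ and $M_a^+$. A closed subspace comparable with all members of $\cM$ either belongs to $\cM$ or lies strictly inside an atom. Thus a nest is maximal exactly when all its atoms, if it has any, are one--dimensional. The nests $\cN\supset\cM$ correspond to families of nests $\cN_a$ in the spaces $V_a$, and the atoms of $\cN$ are those of the $\cN_a$.

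In the hermitian case a chain $\cC$ is \emph{self--dual} if $\cC^\perp=\cC$. Each member is then isotropic or coisotropic. On the atoms of a self--dual nest, $\perp$ induces an involution $a\mapsto a^*$ with $W_a=V_{a^*}$. It fixes at most one atom, called \emph{central}. In the linear case no atom is central.

\begin{definition}\label{flag}
A \emph{taut flag} $\cF$ is a nest $\cM$ together with dense subspaces $X_a\subset V_a$ and $Y_a\subset W_a$ for each atom $a$. An atom with these subspaces is a \emph{block} of $\cF$. The flag is \emph{self--taut} if $\cM$ is self--dual and $Y_a=X_{a^*}$ for all $a$. A \emph{flag for $\fg$} means a taut flag in the linear case and a self--taut flag in the hermitian case.\dia
\end{definition}

Write $\widetilde X_a\subset V$ and $\widetilde Y_a\subset W$ for the preimages of $X_a$ and $Y_a$. We identify $\cF$ with the two chains $\cM\cup\{\widetilde X_a\}$ and $\cM^\perp\cup\{\widetilde Y_a\}$, and denote their joint stabilizers in $A$ and $\fg$ by $A_\cF$ and $\fg_\cF$. A nest is regarded as a taut flag with $X_a=V_a$ and $Y_a=W_a$. If $x\in A_\cM$, then $x_a$ is the operator it induces on $V_a$.

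The next two lemmas reformulate material from \cite[\S3]{DP} without countability. The argument for the first is familiar from nest algebras \cite{E}.

\begin{lemma}\label{stab}
The map $x\mapsto(x_a)$ sends $A_\cF$ onto $\bigoplus_aX_a\otimes Y_a$, with kernel $\fn=\sum_{M\in\cM}M\otimes M^\perp$. Moreover $A_\cF=\fn+\sum_a\widetilde X_a\otimes\widetilde Y_a$. For each $x\in\fn$ there are members $0=N_0\subset\dots\subset N_r=V$ of $\cM$ with $xN_i\subset N_{i-1}$.
\end{lemma}

\begin{proof}
Write $x\in A_\cM$ as $\sum v_i\otimes w_i$, where the $v_i$ form a basis of $xV$ that includes a basis of each $xV\cap M$, $M\in\cM$. If $v_i\notin M$, then $w_i\perp M$. Let $M_i$ be the least member containing $v_i$. Then $w_i\perp M_i$, unless $M_i=M_a^+$ for some $a$, in which case $w_i\perp M_a^-$. Hence $A_\cM=\fn+\sum_aM_a^+\otimes(M_a^-)^\perp$. The term indexed by $a$ acts as zero on $V_b$ for $b\ne a$, and maps onto $V_a\otimes W_a$ with kernel inside $\fn$. By \eqref{dense}, $x$ stabilizes $\widetilde X_a$ and $\widetilde Y_a$ if and only if $x_a\in X_a\otimes Y_a$. For the last assertion, take $0$, $V$ and the members that occur in an expression for $x$.
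\end{proof}

In the language of \cite{DP,DPW}, a \emph{semiclosed generalized flag} is a chain made up of consecutive pairs $F'\subsetneq F''$ with $\overline{F'}\in\{F',F''\}$, such that the sets $F''\setminus F'$ cover the nonzero vectors. Two of them, in $V$ and $W$, form a \emph{taut couple} if the annihilators of the members of each are preserved by the stabilizer in $A$ of the other.

\begin{lemma}\label{dict}
Taut flags correspond bijectively to taut couples, with the same stabilizers. Self--taut flags correspond to self--taut generalized flags.
\end{lemma}

\begin{proof}
Given $\cM$ and the $X_a$, take the pairs $M_a^-\subset\widetilde X_a$ and $\widetilde X_a\subset M_a^+$, and the pairs $\bigcup_{M'\subsetneq M}M'\subset M$ for nonzero $M\in\cM$ with no immediate predecessor. Omit those with equal terms. The result is a semiclosed generalized flag.

Conversely, given such a generalized flag, form the chain consisting of $0$ and all unions of its members. Each $U$ in this chain is closed, or else has $\overline U$ as immediate successor. Indeed, if $U\ne V$ has no immediate successor, it is the intersection of the subspaces $\overline{F'}$ over the pairs above it. So the closed members form a nest $\cM$. A nonclosed member $U$ either lies inside an atom, and is the only such member there, or is the union of the members of $\cM$ strictly below $\overline U$. This inverts the construction.

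The stabilizer of the generalized flag contains each $M\otimes M^\perp$ and induces $X_a\otimes W_a$ on $V_a$. Since $(M\otimes M^\perp)U=M$ whenever $U\not\subset M$, its closed stable subspaces are exactly the members of $\cM$. Tautness therefore says that the nests in $V$ and $W$ are $\cM$ and $\cM^\perp$.
\end{proof}

\subsection{Trace Conditions}

Let $\cF$ be a flag for $\fg$. The block traces $\tr_ax=\tr x_a$ vanish on commutators in $A_\cF$, and their sum is $\tr x$. Let $\fg_\cF^0$ be their joint kernel on $\fg_\cF$. Put $\fl_a=\gsu(X_a)$ if $a$ is central and $\fl_a=\gsl(X_a,Y_a)$ otherwise. Since $2$ is invertible, Lemma \ref{stab} gives
\begin{equation}\label{levi}
\fg_\cF^0/(\fg\cap\fn)\cong\bigoplus\nolimits_a\fl_a ,
\end{equation}
where in the hermitian case one takes one block from each pair $\{a,a^*\}$.

Suppose that $\fg=\gso(V)$ and that $\cM$ has a member $L=L^\perp$ with a predecessor of codimension one. Deleting $L$ produces a flag whose central block is a hyperbolic plane. The stabilizer in $\fg$ does not change, because $\gso(2)$ preserves both isotropic lines. This is the ambiguity studied in \cite[\S2.3]{DPW}. We call a flag \emph{reduced} if it has no such member $L$. For all other $\fg$, every flag is reduced.

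\begin{definition}\label{access}
Let $k=D=K$. A chain $\cC$ of closed subspaces of $V_a$ is \emph{adapted} to the block $a$ if
\begin{itemize}
\item[(i)] $C\subset X_a$ and $C^\perp\subset Y_a$ for every $C\in\cC$;
\item[(ii)] the intersection of $\cC$ is zero and its union is dense;
\item[(iii)] $\cC$ is self--dual, in case $a$ is central.
\end{itemize}
The block is \emph{accessible} if it has an adapted chain. It is \emph{diffuse} if it has an adapted chain $\cC$ such that $\cC\cup\{0,V_a\}$ is a nest without atoms. A flag is \emph{accessible} if all its blocks are. We write $\Delta$ for the set of diffuse blocks, and
$$
\fg_\cF^\Delta=\{x\in\fg_\cF\mid\tr_ax=0\text{ for all }a\in\Delta\}.
$$
A finite--dimensional block is accessible, by the chain $\{0,V_a\}$, and is never diffuse.\dia
\end{definition}

\subsection{Borel Subalgebras}

We begin with a version of Burnside's theorem.

\begin{lemma}\label{burnside}
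Let $(V,W)$ be a dual pair over a field $F$, with $\dim V>1$. Let $B\subset V\otimes W$ be an associative subalgebra with no closed stable subspaces other than $0$ and $V$. Then $X=BV$ and $Y=WB$ are dense, $X$ is a simple $B$--module, and $\mathrm{End}_BX$ is finite dimensional. If $\mathrm{End}_BX=F$, in particular if $F$ is algebraically closed, then $B=X\otimes Y$.
\end{lemma}

\begin{proof}
The joint kernel $Y^\perp$ of $B$ is closed and stable, and $B\neq0$, so $Y^\perp=0$. For $v\ne0$ the nonzero stable subspace $Bv$ is dense. By \eqref{dense}, $bV=bBv\subset Bv$ for all $b\in B$. Hence $Bv=X$, and $X$ is simple. The division algebra $\mathrm{End}_BX$ acts faithfully on the finite--dimensional space $bX=bV$ for any $b\ne0$. If it equals $F$, Jacobson's density theorem gives $Bb=X\otimes Wb$. Now sum over $b$.
\end{proof}

\emph{For the rest of this section $k=D=K$.}

\begin{lemma}\label{unique}
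Let $\cF$ be a reduced flag for $\fg$, and let $\fg_\cF^0\subset\fp\subset\fg_\cF$. The closed $\fp$--stable subspaces of $V$ are the members of $\cM$ and, if $\fg$ is orthogonal and there is a two--dimensional central block, the preimages of its two isotropic lines. Furthermore, $\fp$ determines $\cF$.
\end{lemma}

\begin{proof}
If $\dim V_a>1$ and $\fl_a\ne\gso(2)$, then $\fl_a$ generates the associative algebra $X_a\otimes Y_a$. So by \eqref{levi} the two stated exceptions are the only closed stable subspaces strictly inside atoms. It remains to compare a closed stable subspace $U$ with the members of $\cM$. In the linear case, $U\not\subset M$ implies $M=(M\otimes M^\perp)U\subset U$.

In the hermitian case let $L\in\cM$ be isotropic. For $z\in U$, $u\in L$ and $v\in L^\perp$ we have
$$
u\langle v,z\rangle-\epsilon\,v\langle u,z\rangle\in U .
$$
If some $z\in U$ lies in $L^\perp\setminus L$, this gives $L\subset U$. If some $z\in U$ lies outside $L^\perp$, choose $u\in L$ with $\langle u,z\rangle\ne0$. Then $U$ contains $L^\perp\cap z^\perp$, a complement to $Ku$ in $L^\perp$. When $L\ne L^\perp$ this complement is not contained in $L$, so $L\subset U$ and then $L^\perp\subset U$. Thus $U$ is comparable with $L$ and $L^\perp$ whenever $L\ne L^\perp$.

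Now let $L=L^\perp$ and $U\not\subset L$. In the symplectic case, taking $v=u$ gives $u\in U$, so $L\subset U$. In the orthogonal case $U\cap L$ is closed, stable, and comparable with all members of $\cM$, so it belongs to $\cM$. Its codimension in $L$ is at most one, hence zero because $\cF$ is reduced.

Finally, $\cM$ consists of the closed stable subspaces that are comparable with all the others. We have $X_a=V_a$ if $\dim V_a<\infty$ and $X_a=\fp V_a$ otherwise, and similarly for $Y_a$.
\end{proof}

In countable dimension over $\C$, the following is due to \cite{DiP,D}.

\begin{lemma}\label{borel}
The Borel subalgebras of $\fg$ are the stabilizers $\fg_\cN$ of the maximal nests $\cN$, required in the hermitian case to be self--dual.
\end{lemma}

\begin{proof}
Each such $\fg_\cN$ is locally triangulable by Lemma \ref{stab}. Suppose that $\fg_\cN\subset\fg_{\cN'}$. Lemma \ref{unique} and the maximality of $\cN'$ show that $\cN'$ contains the reduced nest obtained from $\cN$. Hence $\fg_{\cN'}=\fg_\cN$. It now suffices to show that every locally triangulable $\fb$ stabilizes a nest of the stated kind.

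Take a maximal chain of closed $\fb$--stable subspaces. It is a nest. On an atom of dimension greater than one, $\fb$ would generate an algebra containing the $2\times2$ matrices, by Lemma \ref{burnside}. So the nest is maximal, which settles the linear case.

In the hermitian case take instead a maximal chain of closed isotropic stable subspaces. Its atoms are again one--dimensional, and it has a largest member $L$. Adjoining the annihilators gives the required nest once we know that $V_0=L^\perp/L$ has dimension at most one. Replace $\fb$ by its image on $V_0$, where it has no nonzero isotropic stable subspace. Let $\cN_0$ be a $\fb$--stable maximal nest in $V_0$. For $N\in\cN_0$ we have $N\cap N^\perp=0$, so $N+N^\perp$ is dense.

Given $x\in[\fb,\fb]$, choose $0=N_0\subset\dots\subset N_r=V_0$ in $\cN_0$ with $xN_i\subset N_{i-1}$. If $xV_0\subset N_i$, then $xN_i^\perp\subset N_i\cap N_i^\perp=0$, and so $xV_0=xN_i\subset N_{i-1}$ by \eqref{dense}. Thus $x=0$, and $\fb$ is abelian. For $x\in\fb$, the eigenspaces for nonzero eigenvalues and the subspace $xV_0\cap\ker x$ are stable and isotropic. They all vanish, so $x=0$. Hence $V_0$ has no nonzero isotropic vector, and $\dim V_0\le1$.
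\end{proof}

The same argument with $\fb=0$ extends any self--dual chain of closed subspaces to a self--dual maximal nest.

\subsection{Parabolic Subalgebras}

We use the following result of Baranov and Strade \cite[Theorem 1.3]{BS}.

\begin{theorem}\label{BS}
Let $X$ be an infinite--dimensional vector space over an algebraically closed field of characteristic other than $2$ and $3$. An irreducible Lie algebra of finite rank operators on $X$ is $\ggl(X,\Pi)$ or $\gsl(X,\Pi)$ for a subspace $\Pi\subset X^*$ that separates points, or is $\gso(X)$ or $\gsp(X)$ for a nondegenerate form on $X$.
\end{theorem}

\begin{theorem}\label{closed}
A subalgebra $\fp\subset\fg$ is parabolic if and only if $\fg_\cF^\Delta\subset\fp\subset\fg_\cF$ for an accessible reduced flag $\cF$ for $\fg$. The flag is unique, and $\fg_\cF$ is the normalizer of $\fp$.
\end{theorem}

\begin{proof}
Let $\fp$ contain the Borel subalgebra $\fb=\fg_\cN$, and let $\fq$ be the normalizer of $\fp$. We first construct the nest. By Lemma \ref{unique}, the closed $\fb$--stable subspaces are the members of $\cN$ and possibly one more subspace $L'$. In the latter event $L'$ and some $L\in\cN$ come from the two isotropic lines of a plane, and exchanging them does not change $\fb$. Let $\cM$ be the set of closed $\fq$--stable subspaces, with $L$ and $L'$ removed if both occur. After an exchange if necessary, $\cM$ is a nest contained in $\cN$, self--dual in the hermitian case. It is reduced, since a member that could be deleted would be one of two incomparable $\fq$--stable subspaces. The ideal $\fn$ of $A_\cM$ satisfies $\fg\cap\fn\subset\fb$.

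Next we examine an atom $a$ of $\cM$. Let $\fq_a$ be the image of $\fq$ on $V_a$. Let $\fp_a$ consist of the $x_a$ for those $x\in\fp$ that act as zero on all atoms other than $a$ (and $a^*$ in the hermitian case). Then $\fp_a$ is an ideal of $\fq_a$. By \eqref{levi} applied to $\cM$, it contains the stabilizer $\fb_a$ of $\cN_a$ in $\gsl(V_a,W_a)$, or in $\gsu(V_a)$ if $a$ is central. We will choose dense $X_a$ and $Y_a$ so that
\begin{equation}\label{sandwich}
\fl_a\subset\fp_a\subset\fq_a\subset X_a\otimes Y_a .
\end{equation}

Suppose that $\dim V_a<\infty$, and put $X_a=V_a$, $Y_a=W_a$. If $\fl_a$ is $0$ or $\gso(2)$, it equals $\fb_a$. Otherwise $\fq_a$ acts irreducibly. By the assumption on the characteristic, the roots of $\fl_a$ are distinct nonzero functionals on its diagonal subalgebra $\mathfrak h\subset\fb_a$, and two root spaces have nonzero bracket whenever the sum of the roots is a root. So $\fq_a$ is the sum of its diagonal part and the root spaces for a closed set of roots that contains all positive roots. If a root were missing, $\fq_a$ would stabilize a proper nonzero subspace. Hence $\fp_a\supset[\mathfrak h,\fq_a]$ contains every root space, and \eqref{sandwich} holds.

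Suppose that $\dim V_a=\infty$. By Lemma \ref{burnside}, $\fq_a$ generates $X_a\otimes Y_a$, where $X_a=\fq V_a$ and $Y_a=W_a\fq$ are dense, and it acts faithfully and irreducibly on $X_a$. Apply Theorem \ref{BS}. If $a$ is central, then $\fq_a$ preserves the form on $X_a$. Now $\gsl(X_a,\Pi)$ preserves no nonzero bilinear form, and an orthogonal or symplectic algebra preserves only the multiples of its own. So $\fq_a=\fl_a$. If $a$ is not central, take $N\in\cN_a\setminus\{0,V_a\}$. The subspace $N\otimes N^\perp\subset\fq_a$ contains two independent rank one operators with the same image or the same kernel. This cannot happen in an orthogonal or symplectic algebra. So $\fq_a\supset\gsl(X_a,\Pi)$, and comparison of associative envelopes gives $\Pi=Y_a$. In both cases $\fl_a$ is simple, being a directed union of simple algebras, and its ideal $\fl_a\cap\fp_a$ contains $\fb_a\ne0$. This proves \eqref{sandwich}.

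In the hermitian case $Y_a=X_{a^*}$ by construction. We have thus obtained a reduced flag $\cF$ for $\fg$ with $\fg_\cF^0\subset\fp\subset\fq\subset\fg_\cF$. It is unique by Lemma \ref{unique}, and $\fq=\fg_\cF$ because $[\fg_\cF,\fg_\cF]\subset\fg_\cF^0$.

We turn to accessibility. Let $\dim V_a=\infty$ and $N\in\cN_a\setminus\{0,V_a\}$. We claim that $N\subset X_a$ and $N^\perp\subset Y_a$. If $a$ is not central, this follows from $N\otimes N^\perp\subset X_a\otimes Y_a$. If $a$ is central we may assume $N$ isotropic. For independent $u\in N$ and $v\in N^\perp$, the operator $u\otimes v-\epsilon\,v\otimes u\in\fb_a$ has image $Ku+Kv$, so $N^\perp\subset X_a$. If $V_a$ has an immediate predecessor in $\cN_a$, then the dense subspace $X_a$ contains a closed hyperplane, and so $X_a=V_a$. Otherwise the proper members of $\cN_a$ have dense union. The dual statements hold at $0$. Hence $\cN_a$ is an adapted chain after removal of at most $0$ and $V_a$. So $\cF$ is accessible, and $\cN_a$ has an atom whenever $a\notin\Delta$.

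Now let $x\in\fg_\cF^\Delta$. For $a\notin\Delta$, an atom of $\cN_a$ provides an element of $A_\cN$ with trace $1$ on $V_a$ and trace $0$ on the other blocks. So some $y\in A_\cN$ has the same block traces as $x$. In the linear case $y\in\fg$. In the hermitian case we replace $y$ by $(y-y^*)/2$, which has the same block traces because $\tr_{a^*}x=-\tr_ax$. Then $y\in\fb$ and $x-y\in\fg_\cF^0$, so $x\in\fp$.

Conversely, let $\cF$ be accessible. In each $V_a$ choose a maximal nest $\cN_a$ containing an adapted chain $\cC_a$, with no atoms if $a\in\Delta$. In the hermitian case arrange that $\cN_{a^*}=\cN_a^\perp$. These define a maximal nest $\cN\supset\cM$, and $\fg_\cN$ is a Borel subalgebra. For $x\in\fg_\cN$, \eqref{dense} gives $x_aV_a=x_a\bigcup\cC_a\subset X_a$, and dually $W_ax_a\subset Y_a$. If $a\in\Delta$, then $x_a$ is nilpotent by Lemma \ref{stab}. Hence $\fg_\cN\subset\fg_\cF^\Delta$.
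\end{proof}

\section{Parabolic Subalgebras over $k$}\label{sec3}

We return to general $k$ and $D$. The map $U\mapsto U^\sigma=U\otimes_DS_\sigma$ on $D$--subspaces is injective and commutes with sums, intersections and $\perp$. So a flag $\cF$ for $\fg$ gives a flag $\cF^\sigma$ for $\fg^\sigma$, with corresponding blocks, and $\cF$ is reduced if and only if $\cF^\sigma$ is.

Identify subspaces of $V^\sigma$ with $D_K$--submodules of the $\sigma$--component of $V_K$. The group $\Gamma=\mathrm{Aut}(K/k)$ acts on these submodules and permutes the embeddings $\sigma$ transitively. By Galois descent, a subspace of $V^\sigma$ has the form $U^\sigma$ if and only if it is defined over $k_s$ and is fixed by the stabilizer $\Gamma_\sigma$ of $\sigma$.

We call a block of $\cF$ \emph{accessible}, or \emph{diffuse}, if the corresponding block of the flag $\cF^\sigma$ for $\fg^\sigma$ is so. This does not depend on $\sigma$. As before, $\Delta$ is the set of diffuse blocks, and $\fg_\cF^\Delta$ is the kernel of $\tr_\Delta=(\tr_a)_{a\in\Delta}:\fg_\cF\to\bigoplus_{a\in\Delta}Z$.

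\begin{theorem}\label{main}
Let $\fg$ be a classical finitary Lie algebra of any dimension over a field $k$ of characteristic other than $2$ and $3$. The parabolic subalgebras of $\fg$ are exactly the subalgebras
$$
\fp=\{x\in\fg_\cF\mid\tr_\Delta x\in T\},
$$
where $\cF$ is an accessible reduced flag for $\fg$ and $T$ is a $k$--subspace of $\tr_\Delta(\fg_\cF)$. The pair $(\cF,T)$ is determined by $\fp$, and $\fg_\cF$ is the normalizer of $\fp$.
\end{theorem}

\begin{proof}
Stabilizers, normalizers and kernels commute with extension of scalars. In particular, for every flag $\cF$ for $\fg$,
\begin{equation}\label{extend}
(\fg_\cF)_K=\bigoplus\fg^\sigma_{\cF^\sigma},\qquad(\fg_\cF^\Delta)_K=\bigoplus(\fg^\sigma)^\Delta_{\cF^\sigma}.
\end{equation}
A subalgebra of $\fg_K$ is locally triangulable if and only if its projections are. So the Borel subalgebras of $\fg_K$ are the direct sums of Borel subalgebras of the $\fg^\sigma$. By Theorem \ref{closed}, the subalgebras in the statement are parabolic, and each determines its $\cF$ and hence its $T$.

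Let $\fp$ be parabolic. Each $\fp_K\cap\fg^\sigma$ is parabolic in $\fg^\sigma$. Let $\cF_\sigma$ be its flag, $\cM_\sigma$ the nest of that flag, and $\fs^\sigma$ its normalizer in $\fg^\sigma$. Anything that normalizes $\fp_K$ normalizes each $\fp_K\cap\fg^\sigma$. It follows that
\begin{equation}\label{between}
\bigoplus(\fg^\sigma)^\Delta_{\cF_\sigma}\subset\fp_K\subset\bigoplus\fs^\sigma ,
\end{equation}
and that the right side is the normalizer of $\fp_K$. Thus each $\fs^\sigma$ is defined over $k_s$.

We show first that the members of $\cF_\sigma$ are defined over $k_s$. We may assume that the characteristic is $p\ge5$. Take a maximal chain $\cM'$ of closed $\fs^\sigma$--stable subspaces defined over $k_s$. It is a nest. On the $k_s$--form of an atom of dimension greater than one, apply Lemma \ref{burnside} to the algebra $B$ generated by the $k_s$--points of $\fs^\sigma$. Suppose that $\mathrm{End}_BX\ne k_s$. Then it contains an element $e$ with minimal polynomial $t^p-c^p$, where $c\in K$. On $X_K$ the operator $\theta=e-c$ is nilpotent, commutes with $\fs^\sigma$, and satisfies $\theta^2\ne0$. But Lemma \ref{stab} shows that $\fs^\sigma$ is spanned by operators $x$ of rank at most two. The subspaces $xX_K$ are $\theta$--stable, hence killed by $\theta^2$, and they span $X_K$. This is a contradiction.

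So $B=X\otimes Y$, and even over $K$ no closed stable subspace lies strictly inside an atom of $\cM'$. By Lemma \ref{unique} each member of $\cM_\sigma$ is comparable with all members of $\cM'$. Hence $\cM_\sigma\subset\cM'$. The dense subspaces in the infinite--dimensional blocks of $\cF_\sigma$ are the images of $\fs^\sigma$, so they too are defined over $k_s$.

By uniqueness, $\gamma\cF_\sigma=\cF_{\gamma\sigma}$ for $\gamma\in\Gamma$. Let $\gamma\in\Gamma_\sigma$, and let $U$ belong to one of the two chains of $\cF_\sigma$. Then $\gamma U$ and $U$ are comparable. Every vector has a finite $\gamma$--orbit, so $\gamma U=U$. Thus $\cF_\sigma=\cF^\sigma$ for a taut flag $\cF$ over $D$, and by transitivity the same $\cF$ serves for all $\sigma$.

In the hermitian case, either each $\cF_\sigma$ is self--taut, or uniqueness shows that $\cF_{\bar\sigma}$ is $\cF_\sigma$ with its two chains exchanged. Either way, exchanging the two chains of $\cF$ does not change its extensions, so $\cF$ is self--taut. It is accessible and reduced, and \eqref{extend} and \eqref{between} complete the proof.
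\end{proof}

Now let $k=\R$, and let $G$ be the group generated by $\exp\fg$, a direct limit of connected classical Lie groups. Call a subgroup of $G$ \emph{parabolic} if it contains $\exp\fp$ for a parabolic subalgebra $\fp$. It need not be closed or connected. On the stabilizer $G_\cF$, the reduced norms on the blocks define a homomorphism $\det_\cF:G_\cF\to\bigoplus_aZ^\times$.

\begin{corollary}\label{groups}
The parabolic subgroups of $G$ are exactly the groups $\det_\cF^{-1}(\Theta)$, where $\cF$ is an accessible reduced flag for $\fg$ and $\Theta$ is a subgroup of $\bigoplus_aZ^\times$ that contains $(e^{\tr_ax})_a$ for all $x\in\fg_\cF^\Delta$.
\end{corollary}

\begin{proof}
Such a group contains $\exp\fg_\cF^\Delta$. Conversely, let $P$ be parabolic. An arcwise connected subgroup of a Lie group is an analytic subgroup \cite{Y}, so $\fp=\{x\in\fg\mid\exp\R x\subset P\}$ is a subalgebra. It is parabolic and is normalized by $P$. Each $g\in P$ therefore preserves the two chains of its flag $\cF$. Since $g$ and $g^{-1}$ are polynomials in each other, $g$ fixes every member. Thus $P\subset G_\cF$.

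It remains to show that every $g\in\ker\det_\cF$ lies in the group generated by $\exp\fg_\cF^0$. By Lemma \ref{stab}, $g$ acts nontrivially on finitely many blocks. On each of them it lies in the special linear group of a finite--dimensional nondegenerate subpair of $(X_a,Y_a)$ or, for central $a$, in the special isometry group of a finite--dimensional nondegenerate $H\subset X_a$. All these groups are connected, except for $SO(p,q)$. Using \eqref{levi}, we may therefore assume that $g=hu$, where $u\in1+\fn$ and either $h=1$ or $h\in SO(\widetilde H)$ for a lift $\widetilde H\subset\widetilde X_a$ of $H$. We have $\log u\in\fg\cap\fn$, so $h\in G$. The inclusions $SO(p,q)\subset SO(p',q')$ are injective on components. Hence $h$ is a product of exponentials of elements of $\gso(\widetilde H)\subset\fg_\cF^0$.
\end{proof}

\section{Forms of the Split Algebras}\label{sec4}

Call $\fg$ \emph{split over $K$} if $(V^\sigma,W^\sigma)$ is an orthogonal direct sum of dual pairs of countable dimension. When $\fg^\sigma$ is orthogonal or symplectic, we require the summands to be orthogonal for the form. By Mackey's theorem \cite{M}, a dual pair in which both spaces have countable dimension has dual bases. The condition thus means that there are dual bases, an orthonormal basis, or a symplectic basis, indexed by some set $I$. Then $\fg^\sigma$ is one of the algebras $\ggl(I)$, $\gsl(I)$, $\gso(I)$, $\gsp(I)$ of finitary matrices. In characteristic zero the last three are the infinite--dimensional locally finite split simple Lie algebras \cite{NS}.

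\begin{theorem}\label{split}
Suppose that $\fg$ is split over $K$. Then every flag for $\fg$ is accessible, and every infinite--dimensional block whose trace is not identically zero on $\fg_\cF$ is diffuse. Consequently the parabolic subalgebras of $\fg$ are exactly those obtained by imposing infinite trace conditions on the stabilizer of a taut couple, in the linear case, or of a self--taut generalized flag, in the hermitian case.
\end{theorem}

This applies in particular to every $\fg$ of countable dimension, and for $k=\R$ it then gives the classification of \cite{DPW}. The proof uses two lemmas. The first strengthens the construction of closed subspaces in \cite[\S3]{DP}.

\begin{lemma}\label{countable}
Let $(V,W)$ be a dual pair over $K$ with both spaces of dimension $\aleph_0$, and let $X\subset V$ and $Y\subset W$ be dense. There is an adapted chain $(C_n)_{n\in\Z}$ with every $C_{n+1}/C_n$ infinite dimensional. If $W=V$ carries a symmetric or alternating form and $Y=X$, there is also a self--dual adapted chain.
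\end{lemma}

\begin{proof}
Write $V=X\oplus\bigcup E_m$ and $W=Y\oplus\bigcup E'_m$ with increasing finite--dimensional $E_m$ and $E'_m$. Choose dual bases $(x_i)_{i\in\N}$ and $(y_i)_{i\in\N}$ of $X$ and $Y$. By density, a vector $v\in V$ with only finitely many nonzero coordinates $\langle y_i,v\rangle$ lies in $X$, and similarly for $W$. So we can divide $\N$ into successive nonempty finite intervals $I_m$ such that $\{y_i\mid i\in I_m\}$ separates $E_m$ and $\{x_i\mid i\in I_m\}$ separates $E'_m$. Every vector of $V\setminus X$ or $W\setminus Y$ then has a nonzero coordinate in $I_m$ for all large $m$.

Choose $c:\N\to\Z$ constant on each interval and taking each value on infinitely many intervals. The span $C_n$ of the $x_i$ with $c(i)\le n$ and the span of the $y_i$ with $c(i)>n$ are each other's annihilators in $(V,W)$. This gives the first chain.

For the second, write $X$ as an orthogonal sum of hyperbolic planes $P_i$. A vector outside $X$ pairs nontrivially with infinitely many $P_i$, and each $P_i$ is spanned by isotropic vectors. So we can choose disjoint finite sets $I_m$ and isotropic $z_i\in P_i$ such that $\{z_i\mid i\in I_m\}$ separates $E_m$. Let $L_n$ be the closure of the span of the $z_i$ with $i\in\bigcup_{m\ge n}I_m$. Then $L_n\subset L_n^\perp\subset X$ and $\bigcup L_n^\perp=X$. The $L_n$ and $L_n^\perp$ form the required chain.
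\end{proof}

The second lemma is a linear form of the Laviolette theorem for finitary matroids of Bowler and Jo\'o \cite[Theorem 4.1]{BJ}. We give a direct proof. Let $K^{(I)}$ be the space of finitely supported functions on $I$, paired with itself in the standard way. For a subspace $U$ and $J\subset I$, let $U_J$ consist of the elements of $U$ supported in $J$, and let $U|_J$ be the space of restrictions to $J$.

\begin{lemma}\label{partition}
For every subspace $U\subset K^{(I)}$ there is a partition of $I$ into countable sets $I_j$ such that $U$ and $\bigoplus_jU_{I_j}$ have the same closure.
\end{lemma}

\begin{proof}
Call $J$ \emph{faithful} for $U$ if $U_J|_H=U|_H$ for every finite $H\subset J$. Any partition into faithful sets has the required property. A subset of a faithful $J$ that is faithful for $U_J$ is faithful for $U$. By induction on the cardinality, it therefore suffices to partition an uncountable cardinal $I=\kappa$ into faithful sets of smaller cardinality.

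For finite $F\subset I$ and any $R\subset I\setminus F$, put $d(F,R)=\dim U_{I\setminus R}|_F$. For each value $d$ of $d(F,\cdot)$, choose a set $R(F,d)$ of least cardinality with that value, and enumerate it by that cardinal. We build a continuous increasing sequence $(J_\alpha)_{\alpha<\kappa}$ with $J_0=\emptyset$, $\alpha\in J_{\alpha+1}$ and $|J_\alpha|\le|\omega+\alpha|$, such that
\begin{itemize}
\item[(a)] for finite $F\subset J_\alpha$, the elements of each $R(F,d)$ with index less than $\omega+\alpha$ lie in $J_\alpha$;
\item[(b)] $J_{\alpha+1}\setminus J_\alpha$ is faithful for $U_{I\setminus J_\alpha}$.
\end{itemize}
At a successor stage each finite set calls for at most $|\omega+\alpha|$ new elements for (a), and finitely many for (b), so we can close off in $\omega$ steps. Condition (a) passes to limit stages.

It remains to see that $I\setminus J$ is faithful for $U$ when $J=J_\alpha$. Take $u\in U$ and a finite $H\subset I\setminus J$. Put $F=J\cap\operatorname{supp}u$, $R=(J\setminus F)\cup H$ and $d=d(F,R)$. Since $|R(F,d)|\le|\omega+\alpha|$, condition (a) gives $R(F,d)\subset J\setminus F$. So $d(F,J\setminus F)\le d$, and hence
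$$
u|_F\in U_{I\setminus(J\setminus F)}|_F=U_{I\setminus R}|_F .
$$
Thus some $u'\in U$ agrees with $u$ on $J$ and vanishes on $H$. Then $u-u'\in U_{I\setminus J}$ agrees with $u$ on $H$. By (b), the sets $J_{\alpha+1}\setminus J_\alpha$ form the desired partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
For the first assertion we may assume that $k=D=K$. Fix an infinite--dimensional block $a$. Write $(V,W)=\bigoplus(V_j,W_j)$ with summands of countable dimension, and choose dual bases in each. Apply Lemma \ref{partition} to $\widetilde X_a$ and to $\widetilde Y_a$. Finitely many partitions into countable sets have a common coarsening into countable sets. So after merging summands we may assume that $\bigoplus(\widetilde X_a\cap V_j)$ is dense in $M_a^+$ and that $\bigoplus(\widetilde Y_a\cap W_j)$ is dense in $(M_a^-)^\perp$.

Annihilators of such sums are computed summand by summand. Hence $M_a^-$ and $M_a^+$ are the sums of their intersections with the $V_j$, and $(V_a,W_a)$ is an orthogonal sum of pairs of countable dimension, each of which meets $X_a$ and $Y_a$ in dense subspaces. Merging again, we may assume that they all have dimension $\aleph_0$. Apply Lemma \ref{countable} to each summand and add the chains termwise. The result is an adapted chain, so $a$ is accessible.

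If $a$ is central, then $\tr_a$ vanishes on $\fg_\cF$. Otherwise we have an adapted chain $(C_n)_{n\in\Z}$ in which each $C_{n+1}/C_n$ is an orthogonal sum of pairs of dimension $\aleph_0$. Such a pair has a nest without atoms, as was first seen over $\C$ in \cite{DiP}. Here is a convenient model. By Mackey's theorem we may take both spaces to be the span of the indicator functions of the half--open dyadic intervals in $[0,1)$. The pairing is $\int fg$, which makes sense in $K$ because $2$ is invertible. For real $t\in[0,1]$ let $N(t)$ consist of the functions that vanish on $[t,1)$. It is closed, and its annihilator consists of the functions that vanish on $[0,t)$. The family is strictly increasing, with $N(t)=\bigcap_{s>t}N(s)$ for $t<1$ and $N(t)=\overline{\bigcup_{s<t}N(s)}$ for $t>0$.

Termwise sums of such families have the same properties. So each $C_{n+1}/C_n$ has a nest without atoms. Inserting these nests into $(C_n)$ shows that $a$ is diffuse. The last assertion now follows from Theorem \ref{main} and Lemma \ref{dict}.
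\end{proof}

\section{Necessity of the Conditions}\label{sec5}

\begin{theorem}\label{aleph}
Let $k$ be infinite. In each of the types $\ggl$, $\gsl$, $\gso$ and $\gsp$ there is a classical finitary Lie algebra $\fg$ of dimension $\aleph_1$ over $k$, and a flag $\cF$ for $\fg$, such that $\fg_\cF$ is not parabolic.
\end{theorem}

We need a pairing with few orthogonal subspaces. The use of generic matrix entries for this purpose comes from the theory of Gross spaces; see \cite{SS}.

\begin{lemma}\label{rigid}
Over an infinite field $k$ there is a dual pair $(X,Y)$, with both spaces of dimension $\aleph_1$, such that no subspaces of $X_K$ and $Y_K$, both of uncountable dimension, are orthogonal.
\end{lemma}

\begin{proof}
Enumerate the nonzero polynomials in finitely many variables over the prime field as $P_1,P_2,\dots$. Choose $\lambda_m\in k$ recursively, avoiding the roots of the finitely many nonzero polynomials in one variable obtained from $P_1,\dots,P_m$ by substituting earlier $\lambda$'s for the other variables. Induction on the number of variables, applied to leading coefficients, shows that for each $P$ in the list
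\begin{equation}\label{generic}
P(\lambda_{m_1},\dots,\lambda_{m_n})\ne0\quad\text{whenever the $m_i$ are distinct and large enough.}
\end{equation}
Choose infinite sets $\Omega_\beta\subset\N$, $\beta<\omega_1$, with finite pairwise intersections, and injections $\rho_\beta:\beta\to\Omega_\beta$. Let $X$ and $Y$ have bases $(x_\alpha)_{\alpha<\omega_1}$ and $(y_\beta)_{\beta<\omega_1}$. Set $\langle y_\beta,x_\alpha\rangle$ equal to $\lambda_{\rho_\beta(\alpha)}$ for $\alpha<\beta$, to $1$ for $\alpha=\beta$, and to $0$ for $\alpha>\beta$. The matrix is unitriangular, so the pairing is nondegenerate.

Suppose that $N\subset X_K$ and $N'\subset Y_K$ are orthogonal and of uncountable dimension. Each contains nonzero vectors supported above any given countable ordinal. So $N$ contains nonzero $u_1,u_2,\dots$ with disjoint supports of a common size $s$. Likewise $N'$ contains nonzero $w_1,w_2,\dots$ with disjoint supports of a common size $t$, lying above the supports of all the $u_j$. Put $r=s+t$.

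Consider the $r\times r$ arrays $(Q_{ij})$ of $t\times s$ matrices over $K$ for which there are nonzero rows $\eta_i$ and nonzero columns $\xi_j$ with $\eta_iQ_{ij}\xi_j=0$ for all $i,j$. They form the image of a variety of dimension
$$
r(s-1)+r(t-1)+r^2(st-1)<r^2st
$$
under a map defined over the prime field. So a nonzero polynomial $P$ over that field vanishes on all of them. The supports of $w_1,\dots,w_r$ and $u_{n+1},\dots,u_{n+r}$ cut out such an array from the matrix of the pairing. As $n$ grows, its entries become $\lambda$'s with distinct and arbitrarily large indices. This contradicts \eqref{generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aleph}]
Take $(X,Y)$ and its bases as above. For $\delta<\omega_1$, the linear forms on $Y$ that vanish on all $y_\beta$ with $\beta<\delta$ form a space of dimension greater than $\aleph_1$. Choose one, $f_\delta$, that does not come from $X$. Similarly choose $h_\delta\in X^*\setminus Y$ vanishing on all $x_\alpha$ with $\alpha<\delta$. Put $V=X+\sum kf_\delta\subset Y^*$ and $W=Y+\sum kh_\delta\subset X^*$. Extend the evaluation pairings to $W\times V$ by making chosen complements of $Y$ and $X$ orthogonal. Then $(V,W)$ is a dual pair of dimension $\aleph_1$, in which $X$ and $Y$ are dense.

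Suppose that $C\subset X_K$ is closed in $V_K$ and that $C^\perp\subset Y_K$. By Lemma \ref{rigid}, one of $C$ and $C^\perp$ has countable dimension. For large $\delta$ we get $h_\delta\in C^\perp$ in the first case, and $f_\delta\in C^{\perp\perp}=C$ in the second. Both are impossible. So the block $X\subset V$, $Y\subset W$ is not accessible.

For $\ggl(V,W)$ and $\gsl(V,W)$, use this block on the nest $\{0,V\}$. For $\gso$ and $\gsp$, give $V\oplus W$ the hyperbolic form, and use the block and its dual on the nest $\{0,V,V\oplus W\}$. By Lemma \ref{unique} and Theorem \ref{closed}, the stabilizer is not parabolic.
\end{proof}

\begin{remark}
An accessible block of infinite dimension need not be diffuse. Let $k=K$ and $W=V^*$. Every subspace of $V$ is closed. In any nest in $V_a$, the union of the members that omit a given nonzero vector and the intersection of those that contain it therefore form an atom. So no block is diffuse, and every parabolic subalgebra of $\ggl(V,V^*)$ is its own normalizer. In particular $\gsl(V,V^*)$ is not parabolic in $\ggl(V,V^*)$, whereas $\gsl(I)$ is parabolic in $\ggl(I)$ for every infinite $I$.\dia
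\end{remark}

\begin{corollary}
Let $E$ be an infinite--dimensional complex Banach space with continuous dual $E'$. Then $\gsl(E,E')$ has a proper parabolic subalgebra that acts irreducibly on $E'$ if and only if $E$ has an infinite--dimensional separable quotient.
\end{corollary}

\begin{proof}
The closed subspaces of $E$ for the pairing are the norm closed ones. By Theorem \ref{closed}, the subalgebras in question are the $\gsl(X,E')$, where $X\ne E$ contains a chain of closed subspaces with dense union. Given such a chain, choose a sequence in its union converging to a vector outside $X$. Members containing the terms of this sequence are cofinal in the chain. So $E$ has a strictly increasing sequence of closed subspaces with dense union. Conversely, the union of such a sequence is proper by Baire's theorem, and may be taken as $X$. Such a sequence exists if and only if $E$ has an infinite--dimensional separable quotient \cite{SW}.
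\end{proof}

According to the recent preprint \cite{O}, the assertion that every such $E$ has a separable infinite--dimensional quotient is independent of ZFC, relative to a measurable cardinal. The same then holds for the assertion that every $\gsl(E,E')$ has a parabolic subalgebra as in the corollary.

\begin{remark}
Theorem \ref{main} is false in characteristic $3$. There the upper triangular matrices of trace zero and $e_{21}+e_{32}$ span a proper irreducible subalgebra $\mathfrak r$ of $\gsl(3)$. Let $\fg=\gsl(\N)$ over $K$, let $M\subset V$ have dimension $3$, and let $\fp$ consist of the elements that stabilize $M$ and act on it through $\mathfrak r$. Let $\cN$ be the standard complete flag in $M$ followed by a nest without atoms in $V/M$. The proof of Lemma \ref{borel} remains valid, and $\fp\supset\fg_\cN$, so $\fp$ is parabolic. Its closed stable subspaces are $0$, $M$ and $V$, but it does not induce $\gsl(3)$ on $M$. We make no claim in characteristic $2$.\dia
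\end{remark}

{\small
\begin{thebibliography}{DPW}

\bibitem[B]{B} A. A. Baranov, Finitary simple Lie algebras, J. Algebra {\bf 219} (1999), 299--329.

\bibitem[BS]{BS} A. A. Baranov and H. Strade, Finitary Lie algebras, J. Algebra {\bf 254} (2002), 173--211.

\bibitem[BJ]{BJ} N. Bowler and A. Jo\'o, Circuit-partition of infinite matroids, arXiv:2406.12811.

\bibitem[D]{D} E. Dan-Cohen, Borel subalgebras of root-reductive Lie algebras, J. Lie Theory {\bf 18} (2008), 215--241.

\bibitem[DP]{DP} E. Dan-Cohen and I. Penkov, Parabolic and Levi subalgebras of finitary Lie algebras, Int. Math. Res. Not. (2010), 1062--1101; arXiv:0904.0398.

\bibitem[DPW]{DPW} E. Dan-Cohen, I. Penkov and J. A. Wolf, Parabolic subgroups of real direct limit Lie groups, Contemp. Math. {\bf 499} (2009), 47--59; arXiv:0901.0295.

\bibitem[DiP]{DiP} I. Dimitrov and I. Penkov, Borel subalgebras of $gl(\infty)$, Resenhas IME--USP {\bf 6} (2004), 153--163.

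\bibitem[E]{E} J. A. Erdos, Operators of finite rank in nest algebras, J. London Math. Soc. {\bf 43} (1968), 391--397.

\bibitem[M]{M} G. W. Mackey, On infinite-dimensional linear spaces, Trans. Amer. Math. Soc. {\bf 57} (1945), 155--207.

\bibitem[NS]{NS} K.-H. Neeb and N. Stumme, The classification of locally finite split simple Lie algebras, J. Reine Angew. Math. {\bf 533} (2001), 25--53.

\bibitem[O]{O} OpenAI, Relative independence of the separable quotient problem, preprint, 23 September 2026, github.com/openai/math.

\bibitem[SW]{SW} S. A. Saxon and A. Wilansky, The equivalence of some Banach space problems, Colloq. Math. {\bf 37} (1977), 217--226.

\bibitem[SS]{SS} S. Shelah and O. Spinas, On Gross spaces, arXiv:math/9510215.

\bibitem[Y]{Y} H. Yamabe, On an arcwise connected subgroup of a Lie group, Osaka Math. J. {\bf 2} (1950), 13--14.

\end{thebibliography}
}
\end{document}
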